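# Rational biset functors on arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc proved that a biset functor on $p$-groups is rational if and only if it is annihilated by one explicit ideal of the biset category. We extend this theorem to all finite groups, over the integers. The relevant ideal is the intersection $K^\infty$ of the powers of the ideal $K$ of Brauer relations, and we determine it explicitly. On $p$-groups one has $K^2=K^3$; on all finite groups the powers of $K$ are pairwise distinct. On $\pi$-groups, rational and rhetorical functors coincide exactly when $2\notin\pi$ and no $p,q\in\pi$ satisfy $p^2\mid q-1$. Along the way we prove the conjectures of Bouc and Thévenaz on $B$-groups.

## 1. Introduction

Fix a set $\pi$ of primes; the main case is the set of all primes. Let $\mathcal C$ be the biset category of finite $\pi$-groups, in which $\operatorname{Hom}(G,H)$ is the Burnside group $B(H\times G)$. A *biset functor* is an additive functor from $\mathcal C$ to abelian groups.

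Let $K$ be the kernel of the linearization map $B\to R_{\mathbb Q}$. The groups $K(H\times G)$ form an ideal of $\mathcal C$. We write $K^n$ for its powers and put $K^\infty=\bigcap_nK^n$. Following Barker [Ba], a functor annihilated by $K$ is called *rhetorical*. The idea goes back to Hambleton, Taylor and Williams [HTW].

### Known results

Let $X_p$ be a Sylow $p$-subgroup of $\mathrm{PGL}_3(\mathbb F_p)$, with centre $Z$. Let $\delta_p\in B(X_p)$ be the set of points minus the set of lines of the projective plane:
$$\delta_p=([X_p/I]-[X_p/IZ])-([X_p/J]-[X_p/JZ]),$$
where $I,J$ are non-conjugate non-central subgroups of order $p$. Let $B_\delta\subseteq K$ be the functor on $p$-groups generated by $\delta_p$.

Bouc calls a functor on $p$-groups *rational* if its values decompose along genetic bases. His main theorem [Bo1, Theorem 5.3] says that this holds if and only if the functor is annihilated by $B_\delta$. He also proved the following [Bo1, Corollary 3.8 and Section 6].

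> **(Bo)** On $p$-groups, $K=B_\delta$ if $p$ is odd. If $p=2$, then $K/B_\delta$ is rhetorical, is killed by $2$, and is non-zero at $D_{16}$. In particular $K(P)K(P)\subseteq B_\delta(P)$ for every $p$-group $P$.

The later treatments in [Bo2, Chapter 10] and [Bo4] also concern $p$-groups. For arbitrary finite groups, Bartel and Dokchitser [BD] found generators of $K(G)$. Over a field of characteristic zero, Barker [Ba] proved that rhetorical functors are semisimple, and Bouc, Calderón and Romero [BCR, Proposition 4.1] proved that the product of two ideals of the Burnside functor is their intersection. Thus the difference between the powers of $K$ is invisible over $\mathbb Q$. I know of no previous extension of Bouc's theorem beyond $p$-groups.

### New results

We first need an intrinsic definition of rationality for general groups. Let $V\trianglelefteq G$ be an elementary abelian $q$-group. Let $\mathcal W$ represent the $G$-classes of subgroups of index $1$ or $q$ in $V$. For $W\in\mathcal W$, define an idempotent endomorphism $d_W$ of $N_G(W)/W$ in $\mathcal C$ as follows: $d_V=\mathrm{Id}$, and for $W\ne V$, $d_W=\mathrm{Id}-\mathrm{Inf}\circ\mathrm{Def}$, with deflation by $V/W$.

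Recall that a group is *$p$-hyperelementary* if it is $C\rtimes P$ with $C$ a cyclic $p'$-group and $P$ a $p$-group.

**Definition.** A biset functor $F$ is *rational* if the following hold for every $G$.

* **(R1)** For every prime $p$, the localization $F(G)_{(p)}$ is generated by elements induced from $p$-hyperelementary subgroups.
* **(R2)** For every normal elementary abelian subgroup $V$, induction-inflation is an isomorphism
$$\bigoplus_{W\in\mathcal W}d_WF(N_G(W)/W)\longrightarrow F(G).$$

For $F=R_{\mathbb Q}$ these conditions are hyperelementary induction and Clifford theory. They imply a decomposition like Bouc's for every finite group (Proposition 6.1).

**Theorem A.** *For a biset functor $F$ on $\pi$-groups, the following are equivalent.*

* (a) *$F$ is rational.*
* (b) *$F$ satisfies (R1), and $F(\delta_p\times\mathrm{Id}_G):F(G)\to F(X_p\times G)$ is zero for all $p\in\pi$ and all $G$.*
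* (c) *$F$ factors through $\mathcal C/K^\infty$.*
* (d) *Every simple subquotient of $F$ is rhetorical.*

*The rational functors form the smallest class that contains the rhetorical functors and is closed under subfunctors, quotients, extensions and products.*

To describe $K^\infty$, let $p$ be a prime and $k=\mathbb Z_{(p)}$. Let a $p$-group $P$ act on a cyclic $p'$-group $C$. The action is a homomorphism $\chi:P\to A_C$, where $A_C$ is the Sylow $p$-subgroup of $\operatorname{Aut}(C)$. For $Y\in kB(P\times A_C)$, let $Y_\chi$ and $Y_1$ be its pullbacks to $P$ along $g\mapsto(g,\chi(g))$ and $g\mapsto(g,1)$. Put
$$\mathfrak t(C,P)=kB_\delta(P)+\{Y_\chi-Y_1: Y\in kB(P\times A_C)\}\subseteq kB(P).$$
A *$p$-pair* in $G$ is a pair $(C,P)$ with $C\le G$ a cyclic $p'$-subgroup and $P\le N_G(C)$ a $p$-subgroup. For $x\in B(G)$, the fixed points $x^C$ then form a virtual $P$-set.

**Theorem B.**

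1. *An element $x\in B(G)$ lies in $K^\infty(G)$ if and only if $x^C\in\mathfrak t(C,P)$ for every prime $p$ and every $p$-pair $(C,P)$ in $G$.*
2. *For each $G$, we have $K^n(G)=K^\infty(G)$ for large $n$, and $K(G)/K^\infty(G)$ is finite.*
3. *The ideal $K^\infty$ is idempotent. Hence it is the largest idempotent ideal contained in $K$.*

For $\pi=\{p\}$, part 1 and (Bo) give $K^\infty=B_\delta$. So our definition agrees with Bouc's on $p$-groups, and (a)$\Leftrightarrow$(c) specializes to his theorem. His dichotomy between odd $p$ and $p=2$ generalizes as follows.

**Theorem C.**

1. *Every rational functor on $\pi$-groups is rhetorical if and only if $2\notin\pi$ and there are no $p,q\in\pi$ with $p^2\mid q-1$.*
2. *If $G=C_q\rtimes C_p$ is non-abelian and $p^a$ is the $p$-part of $q-1$, then $K(G)/K^\infty(G)\cong\mathbb Z/p^{a-1}$.*
3. *On the class of all finite groups, $K\supsetneq K^2\supsetneq K^3\supsetneq\cdots$.*

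The main difficulty is to control deflation from non-solvable groups. The tool that does this also gives the next theorem, where $\beta(G)$ is the largest quotient $B$-group of $G$.

**Theorem D.** *A finite group $G$ is solvable if and only if $\beta(G)$ is solvable. It is nilpotent if and only if $\beta(G)$ is nilpotent.*

These statements were conjectured by Thévenaz and Bouc respectively [Bo3], and to my knowledge have remained open. Bouc proved the second for solvable $G$, and further cases are in [XZ]. Baumann [Bm] proved the analogue for groups that are cyclic modulo $p$. Our proof does not use the classification of finite simple groups.

## 2. Preliminaries

We use the standard calculus of bisets [Bo2]. A homomorphism $f:H\to G$ gives morphisms $f^*$ (restriction or inflation) and $f_*$ (induction or deflation), and these generate $\mathcal C$. In Burnside rings we have $f_*(x\cdot f^*y)=f_*(x)\,y$. In particular, each value of a subfunctor of $B$ is an ideal. We write $x/N$ for the deflation of $x$ by $N$.

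An element $x\in\mathbb QB(G)$ is determined by its *marks* $|x^U|$, for $U\le G$. It lies in $\mathbb QK(G)$ exactly when its marks at cyclic subgroups vanish.

### Powers of $K$

For $x\in B(H)$, let $\tilde x\in B(H\times H)$ be its induction along the diagonal. The map $x\mapsto\tilde x$ is a ring homomorphism into $\operatorname{End}_{\mathcal C}(H)$, and
$$\tilde x\circ\mathrm{Ind}=\mathrm{Ind}\circ\widetilde{\mathrm{Res}\,x},\qquad \widetilde{\mathrm{Ind}\,z}=\mathrm{Ind}\circ\tilde z\circ\mathrm{Res}.$$

By the definition of composition, a composite of $n$ morphisms is a pushforward of the product of their pullbacks to a direct product of $n+1$ groups. Conversely, for $f=(f_1,f_2):H\to G_1\times G_2$ we have
$$f_*(x_1\cdots x_n)=f_{1*}\circ\tilde x_1\circ\cdots\circ\tilde x_n\circ f_2^*.$$
So the $n$-th power of the ideal $K$ consists of the groups $K^n(G_1\times G_2)$, where $K^n$ is the subfunctor of $B$ given by
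$$K^n(G)=\sum_{f:H\to G}f_*\big(K(H)^n\big).\tag{1}$$

### Clifford idempotents

In the notation of (R2), put $a_W=\mathrm{Indinf}\circ d_W$ and $b_W=d_W\circ\mathrm{Defres}$, and set
$$\kappa_{G,V}=\mathrm{Id}_G-\sum_{W\in\mathcal W}a_Wb_W .$$
The next lemma is modelled on Bouc's splitting for genetic bases [Bo2, Theorem 10.1.1].

**Lemma 2.1.** *The morphism $\kappa_{G,V}$ is an idempotent in $K(G\times G)$. The map in (R2) is bijective if and only if $F(\kappa_{G,V})=0$. Moreover $\kappa_{X_p,IZ}\circ\delta_p=\delta_p$.*

*Proof.* We have $b_{W'}a_W=d_{W'}\circ[W'\backslash G/W]\circ d_W$. If $W'\neq{}^gW$, then $W'\cdot{}^gW=V$, so $V$ fixes the point $W'gW$ on both sides. One of $W,W'$ differs from $V$, so these points contribute zero. The remaining points occur only when $W'=W$, and they form the identity biset.

Hence $b_Wa_W=d_W$, and $b_{W'}a_W=0$ for $W'\ne W$. It follows that $\kappa_{G,V}$ is idempotent, and that the map in (R2) is injective with image $\ker F(\kappa_{G,V})$.

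Let $\omega_W$ be the primitive idempotent of $\mathbb QV$ corresponding to the simple module with kernel $W$, and let $T=N_G(W)$. The linearization of $a_Wb_W$ is the bimodule induced from $\mathbb QT\omega_W$. The group $G\times G$ permutes the summands of
$$\mathbb QG=\bigoplus_{W',W''}\omega_{W'}\mathbb QG\,\omega_{W''}.$$
These vanish unless $W'$ and $W''$ are conjugate, and $\omega_W\mathbb QG\,\omega_W=\mathbb QT\omega_W$. So $\sum a_Wb_W$ linearizes to $\mathbb QG$, and $\kappa_{G,V}\in K(G\times G)$.

Finally take $G=X_p$ and $V=IZ$. If $W\ge Z$, then $b_W\delta_p=0$ because $\delta_p/Z=0$. Otherwise $N_G(W)/W=V/W$ is cyclic, and $b_W\delta_p\in K(V/W)=0$. ∎

### Dress idempotents

From now on $p$ denotes a prime and $k=\mathbb Z_{(p)}$. We allow $p\notin\pi$, in which case the only $p$-group in $\mathcal C$ is trivial.

By Dress [Dr], there is an idempotent $\epsilon_G\in kB(G)$ whose mark at $H$ is $1$ if $H\ge O^p(G)$, and $0$ otherwise. If $G$ is not $p$-hyperelementary, then $\epsilon_G$ restricts to zero on every $p$-hyperelementary subgroup. In particular it then lies in $kK(G)$.

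The element $1-\epsilon_G$ has mark zero at $G$, so it is a $k$-combination of the $[G/H]$ with $H<G$. By induction, there are $c_H\in k$ with
$$x=\sum_{H\le G}c_H\,\mathrm{Ind}_H^G(\epsilon_H\,\mathrm{Res}_H^Gx)\qquad\text{for all }x\in kB(G).\tag{2}$$
Comparing marks gives $\epsilon_Gx=\epsilon_G\,\mathrm{Inf}(x^{O^p(G)})$.

For a $p$-hyperelementary group $C\rtimes P$ and $y\in kB(P)$, put
$$\langle y\rangle_C=\epsilon_{C\rtimes P}\,\mathrm{Inf}\,y .$$
This is the unique $x\in kB(C\rtimes P)$ such that, in $kB(P)$, we have $x^C=y$ and $x^D=0$ for all $D<C$.

**Lemma 2.2.** *Let $g:Q\to P$ be a homomorphism of $p$-groups, and let $\hat g:C\rtimes Q\to C\rtimes P$ be the induced map. Then $(\hat g_*x)^D=g_*(x^D)$ for all $D\le C$. In particular $\hat g_*\langle y\rangle_C=\langle g_*y\rangle_C$.*

*Proof.* This is clear for injective $g$. Let $g$ be surjective with kernel $N$, and let $x$ be a set. The group $D$ acts on any $D$-stable $N$-orbit by $N$-automorphisms. These automorphisms form a $p$-group, so $D$ acts trivially on the orbit. Hence $(x/N)^D=x^D/N$. ∎

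## 3. Deflation numbers and the proof of Theorem D

Let $e_G^G\in\mathbb QB(G)$ have mark $1$ at $G$ and mark $0$ at all proper subgroups. For $N\trianglelefteq G$, define $\phi_{G,N}(x)=|(x/N)^{G/N}|$. Thus $\phi_{G,N}([G/H])$ is $1$ if $HN=G$, and $0$ otherwise. Bouc's deflation number is $m_{G,N}=\phi_{G,N}(e^G_G)$.

We use the following facts from [Bo2, Chapter 5].

* If $N\le M$ are normal, then $m_{G,M}=m_{G,N}\,m_{G/N,M/N}$.
* We have $m_{G,G}\neq0$ if and only if $G$ is cyclic.
* If $N$ is an abelian minimal normal subgroup with $c$ complements, then $m_{G,N}=1-c/|N|$.
* We have $\beta(G)=G/N$, where $N$ is maximal subject to $m_{G,N}\ne0$.

The next proof adapts the Sylow matching on normal chains from Bux's proof [Bu] of Webb's conjecture, which was first proved by Symonds. The point here is that the matching preserves the image in $G/N$ of the stabilizer of a chain.

**Proposition 3.1.** *Let $M/N$ be a normal $q$-subgroup of $G/N$, with $q$ prime. If $m_{G,N}\ne0$, then $G$ has a normal $q$-subgroup $R$ such that $RN=M$ and $m_{G/R,M/R}\neq0$.*

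*Proof.* Write $\phi=\phi_{G,N}$. A *chain of length* $n\ge0$ is a sequence $\sigma=(R_0<\dots<R_n)$ of $q$-subgroups of $G$ with $R_i\trianglelefteq R_n$ and $R_iN=M$ for all $i$. For a $G$-set $\Omega$, let $\Omega_n$ be the $G$-set of pairs $(\sigma,\omega)$ with $\sigma$ of length $n$ and $\omega\in\Omega^{R_n}$. We claim that
$$\phi(\Omega)=\sum_{n\ge0}(-1)^n\phi(\Omega_n).\tag{3}$$

It suffices to treat $\Omega=G/H$. Then $\phi(\Omega_n)$ counts the $H$-orbits of chains $\sigma$ of length $n$ in $H$ whose stabilizer satisfies $H_\sigma N=G$. If $HN\neq G$, both sides of (3) vanish. So assume $HN=G$, which gives $(H\cap M)N=M$.

For a chain $\sigma$ in $H$, its last term is a normal $q$-subgroup of $H_\sigma\cap M$. Call $\sigma$ *full* if that term is a Sylow subgroup of $H_\sigma\cap M$.

If $\sigma$ is not full, choose a Sylow $q$-subgroup $S$ of $H_\sigma\cap M$ and append it to $\sigma$. This gives a full chain $\sigma^+$, well defined up to $H_\sigma$-conjugacy. Conversely, let $(\sigma<S)$ be a full chain of positive length. Then $S$ is Sylow in its own normalizer in $H_\sigma\cap M$, hence is Sylow in $H_\sigma\cap M$. So $\sigma\mapsto\sigma^+$ is a bijection from the orbits of non-full chains to the orbits of full chains of positive length.

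The Frattini argument gives $H_\sigma=(H_\sigma\cap M)H_{\sigma^+}$. Since $M=SN$ and $S\le H_{\sigma^+}$, we obtain $H_\sigma N=H_{\sigma^+}N$. The contributions of $\sigma$ and $\sigma^+$ therefore cancel.

The remaining chains are the $(S)$ with $S$ a Sylow $q$-subgroup of $H\cap M$. They form one orbit, and $N_H(S)N=HN=G$ by the same argument. This proves (3).

We have $\Omega_n=\bigsqcup_\sigma\mathrm{Ind}_{G_\sigma}^G\Omega^{R_n}$, where $\sigma$ runs over representatives of the $G$-orbits. Extend (3) linearly and apply it to $e^G_G$. The mark of $(e_G^G)^{R_n}$ at $U\le G_\sigma$ is the mark of $e_G^G$ at $UR_n\le G_\sigma$. So $(e_G^G)^{R_n}=0$ unless $G_\sigma=G$, and in that case it is the inflation of $e^{G/R_n}_{G/R_n}$. Hence
$$m_{G,N}=\sum_{\sigma:\ G_\sigma=G}(-1)^n\,m_{G/R_n,\,M/R_n}.$$
Some term must be non-zero. ∎

**Corollary 3.2.** *If $G/N$ is solvable and $m_{G,N}\neq0$, then $G$ is solvable.*

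*Proof.* Use induction on $|G:N|$. If $N=G$, then $G$ is cyclic. Otherwise choose a non-trivial normal subgroup $M/N$ of $G/N$ of prime power order, and take $R$ from Proposition 3.1. By induction $G/R$ is solvable, and hence so is $G$. ∎

**Proof of Theorem D.** Since $\beta(G)$ is a quotient of $G$, it inherits solvability and nilpotency. If $\beta(G)$ is solvable, then so is $G$, by Corollary 3.2. If $\beta(G)$ is nilpotent, then $G$ is therefore solvable. A solvable group with nilpotent $\beta(G)$ is nilpotent by [Bo3, Theorem 3.1]. ∎

Deflation numbers also govern the Dress idempotents.

**Lemma 3.3.** *Let $L=O^p(G)$, and let $N\le L$ be normal in $G$. There is $u\in kB(G/L)$ with marks $|u^{H/L}|=m_{H,N}$. For all $y\in kB(G/L)$,*
$$(\epsilon_G\,\mathrm{Inf}\,y)/N=\epsilon_{G/N}\,\mathrm{Inf}(uy).$$

*Proof.* For $N\le H\le G$, the mark of $\epsilon_G/N$ at $H/N$ is $\phi_{H,N}(\mathrm{Res}_H\epsilon_G)$. This is zero if $L\not\le H$.

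If $L\le H$, then $\mathrm{Res}_H\epsilon_G-e^H_H$ is a rational combination of the elements $\mathrm{Ind}_U^He_U^U$ with $L\le U<H$. These are killed by $\phi_{H,N}$, because $UN=U\neq H$. So the mark is $m_{H,N}$.

Thus $u=(\epsilon_G/N)^{L/N}$ has the stated marks, and $\epsilon_G/N=\epsilon_{G/N}\mathrm{Inf}\,u$. The projection formula completes the proof. ∎

## 4. The twisting relations define a subfunctor

Let $P$ be a $p$-group, and let $\chi:P\to A$ be a homomorphism to a finite abelian $p$-group. Put
$$\mathfrak t_\chi(P)=\{Y_\chi-Y_1:Y\in kB(P\times A)\}.$$
Its elements have mark zero at every subgroup of $\ker\chi$.

For a homomorphism of $p$-groups $g:Q\to P$, we have
$$g^*(Y_\chi)=((g\times1)^*Y)_{\chi\circ g},\qquad g_*(Y'_{\chi\circ g})=((g\times1)_*Y')_\chi .\tag{4}$$
The first identity is immediate. The second is given on sets by $[x,y]\mapsto[x,\chi(x)y]$, for $x\in P$ and $y\in Y'$. So $\mathfrak t_\chi$ and $\mathfrak t(C,-)$ are preserved by $g^*$ and $g_*$, where $Q$ acts through $g$. In particular their values are ideals.

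Write $A(\psi)$ for the set $A$ with a group acting by translation through a homomorphism $\psi$ to $A$. A transitive $(P\times A)$-set has a stabilizer $Q$, whose inclusion we write as $(g,\psi^{-1}):Q\to P\times A$. The set is then $(g\times1)_*Y'$, where $Y'=A$ and $(x,a)\in Q\times A$ acts by $\psi(x)a$. By (4),
$$\mathfrak t_\chi(P)\ \text{ is spanned by the elements }\ g_*\big(A(\psi\cdot(\chi\circ g))-A(\psi)\big).\tag{5}$$

Now let $P$ act on a cyclic $p'$-group $C$. For a prime $q$ dividing $|C|$, let $A_q$ be the Sylow $p$-subgroup of $\mathbb F_q^\times$, and let $\chi_q:P\to A_q$ give the action on $C/C^q$. Here $C^q$ is the subgroup of $q$-th powers. We have $A_C=\prod_qA_q$. Untwisting one factor at a time gives
$$\mathfrak t(C,P)=kB_\delta(P)+\sum_{q\mid|C|}\mathfrak t_{\chi_q}(P).\tag{6}$$

When $q$ is fixed, we write $[\psi]=\mathbb F_q^\times(\psi)$. Thus $[\psi]=d\,A_q(\psi)$, where $d=|\mathbb F_q^\times:A_q|$ is a unit of $k$.

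**Lemma 4.1.** *Let $G=L\rtimes P$, with $L$ an abelian $p'$-group and $P$ a $p$-group. Let $N\le L$ be normal in $G$ and elementary abelian of order $q^r>1$. Assume that $C=L/N$ is cyclic and that $N\cap L^q=1$. Let $u\in kB(P)$ be as in Lemma 3.3.*

* (a) *If $q\nmid|C|$, then $|u^Q|=0$ unless $r=1$ and $Q$ centralizes $N$.*
* (b) *If $q\mid|C|$, put $\chi=\chi_q$. Then $u\in\mathfrak t_\chi(P)$. If moreover $r=1$ and $P$ acts on $N$ by $\psi\chi$, then*
$$qu=[\psi\chi]-[\psi]+([\chi]-(q-1))[\psi].\tag{7}$$

*Proof.* Fix $Q\le P$ and put $H=LQ$, so that $|u^Q|=m_{H,N}$. By Maschke's theorem, $L/L^q\cong N\oplus C/C^q$ as $\mathbb F_qQ$-modules.

Let $S$ be a simple submodule of $N$. It has exactly $|\operatorname{Hom}_Q(L/S,S)|$ complements $L'$ in $L$ that are $Q$-stable. A complement to $S$ in $H$ is determined by its intersection $L'$ with $L$, together with a Sylow $p$-subgroup of $H/L'\cong S\rtimes Q$. There are $|S:S^Q|$ such Sylow subgroups. Hence
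$$m_{H,S}=1-|\operatorname{Hom}_Q(L/S,S)|/|S^Q|.$$
Let $n_S$ and $v_S$ be the multiplicities of a simple module $S$ in $N$ and in $C/C^q$. Factoring out one summand of $N$ at a time, we get
$$|u^Q|=\prod_S\ \prod_{j=v_S}^{v_S+n_S-1}\Big(1-\frac{|\operatorname{End}_QS|^j}{|S^Q|}\Big).$$
The factor with $j=0$ vanishes for non-trivial $S$, and the factor with $j=1$ vanishes for trivial $S$. This proves (a).

In case (b), the formula gives $|u^Q|=0$ if $\chi|_Q=1$. If $\chi|_Q\neq1$, it gives
$$|u^Q|=\begin{cases}\prod_{j=1}^r(1-q^j)&\text{if }N|_Q\cong\chi^{\oplus r},\\[2pt] (1-q^{-1})\prod_{j=1}^{r-1}(1-q^j)&\text{if }N|_Q\cong\chi^{\oplus(r-1)}\oplus1,\\[2pt] 0&\text{otherwise.}\end{cases}$$

Let $\Omega$ and $\Omega'$ be the $P$-sets of linear isomorphisms onto $N$ from $\chi^{\oplus r}$ and from $\chi^{\oplus(r-1)}\oplus1$, respectively. Put $c=(q^{r-2}-1)/(q-1)$, which lies in $\mathbb Z[1/q]\subseteq k$. Then
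$$(-1)^rq^{\binom r2}u=q^{r-2}(\Omega-\Omega')+c\,([\chi]-(q-1))\,\Omega.\tag{8}$$

To check this, compare marks at $Q$. Both sides vanish if $\chi|_Q=1$. Otherwise the right side has mark $|\Omega^Q|-q^{r-2}|\Omega'^Q|$. In the three cases above, this is
$$|\mathrm{GL}_r(q)|,\qquad -q^{r-2}(q-1)|\mathrm{GL}_{r-1}(q)|,\qquad 0.$$
These agree with the left side, since $|\mathrm{GL}_r(q)|=q^{\binom r2}\prod_{j=1}^r(q^j-1)$.

Let $A_q$ act on $\Omega'$ through its scalar action on the last summand of the source. The resulting $(P\times A_q)$-set $Y$ has $Y_1=\Omega'$ and $Y_\chi=\Omega$. So $\Omega-\Omega'\in\mathfrak t_\chi(P)$. Also $[\chi]-(q-1)\in\mathfrak t_\chi(P)$. Hence $u\in\mathfrak t_\chi(P)$ by (8).

For $r=1$ we have $\Omega=[\psi]$, $\Omega'=[\psi\chi]$ and $c=-1/q$, so (8) becomes (7). ∎

Define
$$\mathcal T_p(G)=\{x\in kB(G): x^C\in\mathfrak t(C,P)\text{ for all $p$-pairs }(C,P)\text{ in }G\}.$$
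We have $\epsilon_G\in\mathcal T_p(G)$ when $G$ is not $p$-hyperelementary. Also, by Sylow's theorem, $\langle y\rangle_C\in\mathcal T_p(C\rtimes P)$ if and only if $y\in\mathfrak t(C,P)$.

**Proposition 4.2.** *$\mathcal T_p$ is a biset subfunctor of $kB$.*

*Proof.* **Pullbacks.** A homomorphism $f$ sends a $p$-pair $(C,P)$ to a $p$-pair, and $\mathfrak t(f(C),P)\subseteq\mathfrak t(C,P)$ by (6). Together with (4), this shows that $f^*$ preserves $\mathcal T_p$.

**Induction.** This follows from (4) and the Mackey formula
$$(\mathrm{Ind}_H^Gx)^C=\sum_{g\in P\backslash G/H,\ C\le{}^gH}\mathrm{Ind}_{P\cap{}^gH}^P({}^gx)^C.$$
In particular each $\mathcal T_p(G)$ is an ideal.

**Deflation.** We show by induction on $|G|$ that every $f_*$ with source $G$ preserves $\mathcal T_p$. It suffices to show that $(x/N)^C\in\mathfrak t(C,P)$ whenever $x\in\mathcal T_p(G)$, $N$ is a minimal normal subgroup, and $(C,P)$ is a $p$-pair in $G/N$.

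If $CP\ne G/N$, restrict to the preimage of $CP$ and use the induction hypothesis. So assume $G/N=C\rtimes P$. The element $(1-\epsilon_G)x$ is a combination of elements $\mathrm{Ind}_H^G\mathrm{Res}_H^Gx$ with $H<G$, to which the induction hypothesis applies. So we may also assume $x=\epsilon_Gx$.

The group $L=O^p(G)$ maps onto $C$. If $N\cap L=1$, then $L\cong C$, and $N$ is a $p$-group centralizing $L$. In this case Lemma 2.2 and (4) give the result.

Otherwise $N\le L$ and $G/L\cong P$. By Lemma 3.3,
$$(x/N)^C=uy,\qquad\text{where }y=x^L.$$
We may assume $u\neq0$. Then $m_{H,N}\ne0$ for some $H$ with $L\le H\le G$.

By Corollary 3.2, $H$ is solvable. So $N$ is an elementary abelian $q$-group for some prime $q$. By Proposition 3.1, each Sylow subgroup of $C$ is the image of a normal subgroup of $H$ of prime power order. Thus $L$ is a product of normal nilpotent subgroups, and is nilpotent.

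Since $L=O^p(L)$, the group $L$ is a $p'$-group. Since $N\cap Z(L)\neq1$, minimality gives $N\le Z(L)$. As $L/N$ is cyclic, $L$ is abelian. We may write $G=L\rtimes P$. By minimality again, $N\cap L^q$ is $N$ or $1$. There are three cases.

1. Suppose $N\le L^q$. Then $N\le\Phi(L)$, so $L$ is cyclic, with the same prime divisors and the same characters $\chi_\ell$ as $C$. By (6), $y\in\mathfrak t(L,P)=\mathfrak t(C,P)$.
2. Suppose $N\cap L^q=1$ and $q\mid|C|$. Then $u\in\mathfrak t(C,P)$ by Lemma 4.1(b).
3. Suppose $N\cap L^q=1$ and $q\nmid|C|$. By Lemma 4.1(a), $|N|=q$, so $L$ is cyclic. Let $\nu$ be the character of $P$ on $N$. Then $y\in\mathfrak t(L,P)=\mathfrak t(C,P)+\mathfrak t_\nu(P)$. The marks of $u$ vanish at subgroups not contained in $\ker\nu$, so $u\,\mathfrak t_\nu(P)=0$.

In each case $uy\in\mathfrak t(C,P)$. ∎

## 5. Proof of Theorem B

Let $\mathcal J_p$ be the subfunctor of $kB$ generated by the $\epsilon_G$ with $G$ not $p$-hyperelementary, together with $\delta_p$ if $p\in\pi$. These $\epsilon_G$ are idempotents in $kK$. By Lemma 2.1, $\delta_p$ is fixed by an idempotent in $K$. Therefore
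$$\mathcal J_p\subseteq kK^n\quad\text{for all }n.\tag{9}$$

**Proposition 5.1.** *We have $\mathcal T_p\subseteq\mathcal J_p$.*

*Proof.* Put $\mathfrak j(C,P)=\{y\in kB(P):\langle y\rangle_C\in\mathcal J_p(C\rtimes P)\}$. By (2), it suffices to show that $\mathfrak t(C,P)\subseteq\mathfrak j(C,P)$. Since $\mathfrak t(C,1)=0$, we may assume $p\in\pi$.

The ideal $\mathfrak j(C,P)$ contains $kB_\delta(P)$. By Lemma 2.2, the ideals $\mathfrak j(C,-)$ are preserved by all $g_*$.

Fix a prime $q$ dividing $|C|$, put $\chi=\chi_q$, and let $\psi:P\to A_q$ be a homomorphism. Let $N$ be a group of order $q$ on which $P$ acts by $\psi\chi$. The group $G=(N\times C)\rtimes P$ is not $p$-hyperelementary, so $\epsilon_G/N\in\mathcal J_p(C\rtimes P)$. By Lemma 3.3 and (7),
$$[\psi\chi]-[\psi]+([\chi]-(q-1))[\psi]\in\mathfrak j(C,P).\tag{10}$$

Apply (10) to $P\times A_q$, acting on $C$ through $P$, with $\psi$ the second projection. Then deflate by $A_q$. Both $[\psi\chi]$ and $[\psi]$ deflate to the trivial $P$-set with $d$ elements. Hence $d([\chi]-(q-1))\in\mathfrak j(C,P)$.

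As $d$ is a unit, (10) now gives $[\psi\chi]-[\psi]\in\mathfrak j(C,P)$ for all $P$ and $\psi$. By (5) and (6), the proof is complete. ∎

To bound $K^n(G)$ from above, we need an estimate that is uniform in the group $H$ of formula (1).

**Lemma 5.2.** *Let a $p$-group $Q$ act on a cyclic $p'$-group $C$ with kernel $Q_0$. Suppose that $|A_C|$ divides $p^a$, and put $s=(a+1)p^a$. If the characters of $y_1,\dots,y_{2s}\in B(Q)$ vanish on $Q_0$, then $y_1\cdots y_{2s}\in\mathfrak t(C,Q)$.*

*Proof.* Let $\Lambda$ be the group of linear characters of $Q/Q_0$, and let $\mathfrak m$ be the augmentation ideal of $\mathbb Z\Lambda$. The group $\Lambda$ permutes the irreducible characters of $Q$ by multiplication.

A virtual character vanishing on $Q_0$ is killed by $\sum_{\lambda\in\Lambda}\lambda$. So its coefficients sum to zero on each orbit, and it lies in $\mathfrak mR_{\mathbb C}(Q)$. Since $\Lambda$ is a $p$-group of order at most $p^a$, we have $\mathfrak m^{p^a}\subseteq p\mathbb Z\Lambda$. Hence the character of $y_1\cdots y_s$ is $p^{a+1}\theta$, where $\theta$ is a rational-valued virtual character vanishing on $Q_0$.

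Schur indices of $p$-groups divide $p$ (Roquette), and $B(Q)\to R_{\mathbb Q}(Q)$ is onto (Ritter–Segal); see [Ro] and [Bo2, Chapter 9]. So $p\theta$ is the character of some $w\in B(Q)$, and
$$y_1\cdots y_s-p^aw\in K(Q).$$
Let $\chi:Q\to A_C$ be the action. Then $A_C(\chi)\,w\in K(Q)$, because the two characters have disjoint supports. Also $A_C(\chi)-|A_C|\in\mathfrak t(C,Q)$. It follows that
$$y_1\cdots y_s\in\mathfrak t(C,Q)+K(Q).$$
The same holds for $y_{s+1}\cdots y_{2s}$. Multiply the two and use $K(Q)K(Q)\subseteq B_\delta(Q)$, from (Bo). ∎

**Proposition 5.3.** *Let $p^a$ be the $p$-part of $\prod(q-1)$, the product being over the primes $q$ dividing $|G|$. Then $kK^n(G)\subseteq\mathcal T_p(G)$ for all $n\ge2(a+1)p^a$.*

*Proof.* By (1) and (2), it suffices to consider $f_*(\epsilon_Hx_1\cdots x_n)$, with $f:H\to G$ and $x_i\in K(H)$. If $H$ is not $p$-hyperelementary, then $\epsilon_H\in\mathcal T_p(H)$, and Proposition 4.2 applies.

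Otherwise write $H=D\rtimes P$, with $D$ a cyclic $p'$-group. Put $y_i=x_i^D$ and $y=y_1\cdots y_n$. Then $\epsilon_Hx_1\cdots x_n=\langle y\rangle_D$. The character of $y_i$ vanishes on $C_P(D)$, since $D\langle g\rangle$ is cyclic for $g\in C_P(D)$.

Write $D=C\times N$, where $N$ is the Hall subgroup for the primes not dividing $|G|$. Then $f$ factors through $H/N=C\rtimes P$, and $|A_C|$ divides $p^a$. By Lemma 3.3, $\langle y\rangle_D/N=\langle uy\rangle_C$.

If $Q\le P$ does not centralize $N$, then it acts non-trivially on some $N/N^q$. In that case, by Lemma 4.1(a),
$$|u^Q|=m_{DQ,N}=m_{DQ,N^q}\;m_{DQ/N^q,\,N/N^q}=0.$$
So $u$ is a $k$-combination of the $[P/Q]$ with $Q\le C_P(N)$. For such $Q$ we have $C_Q(C)=C_Q(D)$, and Lemma 5.2 gives $\mathrm{Res}_Q\,y\in\mathfrak t(C,Q)$.

Hence $uy\in\mathfrak t(C,P)$, so $\langle uy\rangle_C\in\mathcal T_p(C\rtimes P)$. Proposition 4.2 completes the proof. ∎

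**Proof of Theorem B.** For fixed $G$, the bound in Proposition 5.3 equals $2$ for all but finitely many $p$. By (9) and Propositions 5.1 and 5.3, there is therefore an integer $n(G)$ such that
$$kK^n(G)=\mathcal T_p(G)=\mathcal J_p(G)\qquad\text{for all $p$ and all }n\ge n(G).$$
A subgroup of $B(G)$ is determined by its localizations. So $K^n(G)=K^\infty(G)$ for $n\ge n(G)$, and
$$kK^\infty=\mathcal T_p=\mathcal J_p.\tag{11}$$
This proves part 1 and the first half of part 2.

The subgroup $K(G)^n\subseteq K^n(G)$ has finite index in $K(G)$, because $\mathbb QB(G)$ is a product of fields. This completes part 2.

By (11), the generators $\epsilon_G=\epsilon_G^2$ and $\delta_p=\kappa_{X_p,IZ}\circ\delta_p$ of $\mathcal J_p$ lie in $k(K^\infty)^2$. Here we use that the idempotent $\kappa_{X_p,IZ}$ lies in every power of $K$. So $K^\infty$ and $(K^\infty)^2$ agree at every prime, which proves part 3. ∎

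## 6. Proof of Theorem A

**(a)⇒(b).** Put $E=IZ\le X_p$. From the definition, $\kappa_{X_p\times G,\,E\times1}=\kappa_{X_p,E}\times\mathrm{Id}_G$. By Lemma 2.1,
$$\delta_p\times\mathrm{Id}_G=\kappa_{X_p\times G,\,E\times1}\circ(\delta_p\times\mathrm{Id}_G).$$
By (R2), $F$ sends the right side to zero.

**(b)⇒(c).** Fix $p$. Let $\mathcal I(M)$ be the set of $x\in kB(M)$ such that $x\times\mathrm{Id}_G$ acts as zero on $F(G)_{(p)}$ for all $G$. Then $\mathcal I$ is a subfunctor of $kB$, and it contains $\delta_p$ if $p\in\pi$.

Suppose $M$ is not $p$-hyperelementary, and let $e$ be the inflation of $\epsilon_M$ to $M\times G$. Then $e$ restricts to zero on all $p$-hyperelementary subgroups. So $\tilde e$ kills $F(M\times G)_{(p)}$, by (R1). As $\epsilon_M\times\mathrm{Id}_G=\tilde e\circ\mathrm{Inf}_G^{M\times G}$, we get $\epsilon_M\in\mathcal I(M)$. By (11), $kK^\infty\subseteq\mathcal I$.

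As in [Bo1, Section 5], an element $x\in B(H\times G)$, viewed as a morphism $G\to H$, is the composite of $x\times\mathrm{Id}_G:G\to H\times G\times G$ with contraction of the last two factors. So $K^\infty$ annihilates $F_{(p)}$ for every $p$, and hence annihilates $F$.

**(c)⇒(d).** Let $S$ be a simple subquotient of $F$, and choose $G$ with $S(G)\ne0$. Then $S$ is generated by $S(G)$. If the subfunctor $KS$ is non-zero, then $S=K^nS$ for all $n$. Hence $S(G)=K^n(G\times G)S(G)$. For large $n$ this is zero, by Theorem B(2). This contradiction shows that $KS=0$.

**(d)⇒(a).** We first show that every idempotent $e\in kK(G\times G)$ kills $F(G)_{(p)}$.

Suppose not. Choose a cyclic $\operatorname{End}_{\mathcal C}(G)$-submodule $M$ of $F(G)$ with $eM_{(p)}\neq0$. It is a finitely generated abelian group. By Nakayama's lemma, $e$ acts non-trivially on the finite module $M/pM$. Being idempotent, it acts non-trivially on some composition factor $M_1/M_2$, where $pM\subseteq M_2\subset M_1\subseteq M$.

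Let $F_1$ be the subfunctor generated by $M_1$. Let $F_2$ be the sum of all subfunctors of $F_1$ whose value at $G$ lies in $M_2$. Then $F_1/F_2$ is simple, with value $M_1/M_2$ at $G$. It is not rhetorical, contrary to (d).

Taking $e=\kappa_{G,V}$, for every $p$, gives (R2). Taking $e=\tilde\epsilon_H$, for $H$ not $p$-hyperelementary, gives (R1), because by (2)
$$\mathrm{Id}_G=\sum_Hc_H\,\mathrm{Ind}_H^G\circ\tilde\epsilon_H\circ\mathrm{Res}^G_H.$$

**The last assertion.** Functors annihilated by $K^\infty$ are closed under subfunctors, quotients and products. They are closed under extensions because $K^\infty$ is idempotent.

Conversely, consider any class with these closure properties that contains the rhetorical functors. It contains each $(B/K^n)(-\times G)$, since this functor has a finite filtration with rhetorical quotients. So it contains $(B/K^\infty)(-\times G)$, which embeds in their product. Every rational functor is a quotient of a direct sum of functors of this last form, and a direct sum embeds in a product. ∎

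We also record the analogue of Bouc's genetic decomposition. A group is *Roquette* if all its normal abelian subgroups are cyclic; see [BT] for the role of these groups in the study of simple modules. Let $\partial F(G)$ be the intersection of the kernels of all proper deflations. Recall from [Bo2, Chapter 6] that
$$F(G)=\bigoplus_{N\trianglelefteq G}\mathrm{Inf}\,\partial F(G/N).$$

**Proposition 6.1.** *Every $G$ has a family of sections $(T_i,S_i)$, with each $T_i/S_i$ Roquette, such that induction-inflation gives $\bigoplus_i\partial F(T_i/S_i)\cong F(G)$ for all rational $F$.*

*Proof.* It suffices to decompose $\partial F(G)$ in this way, and we use induction on $|G|$. If $G$ is Roquette, there is nothing to prove. Otherwise $G$ has a non-cyclic normal elementary abelian subgroup $V$.

By (R2), $F(G)$ is the direct sum of isomorphic images of the groups $\partial F(T/S)$, where $W\in\mathcal W$, $T=N_G(W)$, $S\trianglelefteq T$ and $S\cap V=W$. Each $T/S$ is smaller than $G$. If $S$ contains a non-trivial normal subgroup of $G$, the corresponding summand is inflated from a proper quotient.

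Suppose $S$ contains no such subgroup, and let $1\ne N\trianglelefteq G$. If $N\cap T\le S$, then $N\cap V=1$. This gives $N\le C_G(V)\le T$, and so $N\le S$, a contradiction. Hence $(N\cap T)S/S\neq1$, and deflation by $N$ kills the summand.

Therefore $\partial F(G)$ is the direct sum of the summands of the second kind, and induction applies to these. ∎

## 7. Proof of Theorem C

**Part 2.** All proper subgroups of $G=C\rtimes P=C_q\rtimes C_p$ are cyclic. So $K(G)$ has rank one. It is generated by
$$\Theta=[G/1]-p[G/P]-[G/C]+p[G/G],$$
which has mark $p$ at $G$ and mark $0$ elsewhere. Up to conjugacy, the only pair imposing a condition on $K(G)$ in Theorem B is the $p$-pair $(C,P)$. We have $\Theta^C=p-[P/1]$ and $B_\delta(P)=0$.

The group $A=A_C$ is cyclic of order $p^a$, and $\chi(P)$ is its subgroup of order $p$. Let $Y$ be a transitive $(P\times A)$-set. If $A$ does not act freely, then $\chi(P)$ acts trivially, so $Y_\chi=Y_1$. If $A$ acts freely, then the marks of $Y_\chi$ and $Y_1$ are divisible by $p^a$. For $Y=A$, the mark of $Y_\chi-Y_1$ at $P$ is exactly $-p^a$.

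Since $Y_\chi-Y_1$ always has cardinality zero, it follows that
$$\mathfrak t(C,P)=p^{a-1}k\,(p-[P/1]).$$
Hence $K^\infty(G)=p^{a-1}\mathbb Z\Theta$.

**Part 3.** Given $n$ and $p$, Dirichlet's theorem provides a prime $q$ for which $a>n$. Then $\Theta^n=p^{n-1}\Theta$ lies in $K^n(G)$ but not in $K^\infty(G)$. So $K^n\neq K^\infty$, which forces $K^n\ne K^{n+1}$.

**Part 1.** The functor $B/K^\infty$ is rational, and it is rhetorical only if $K=K^\infty$. So the two classes coincide exactly when $K=K^\infty$.

If $2\in\pi$, this equality fails, by (Bo) and Theorem B applied to the $2$-pair $(1,D_{16})$. If $p^2\mid q-1$ with $p,q\in\pi$, it fails by part 2.

Assume that neither happens. Let $x\in K(G)$, and let $(C,P)$ be a $p$-pair in $G$. If $P=1$, then $x^C=0$. So we may assume $p\in\pi$. Then $p$ is odd, and $A=A_C$ is elementary abelian. The character $\theta$ of $x^C$ vanishes on the kernel of $\chi:P\to A$.

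Put $E=\mathbb Q(\zeta_p)$. All linear characters $\lambda$ of $A$ take values in $E$. Multiplication by the $\lambda\circ\chi$ permutes the characters of the simple $EP$-modules, and $\sum_\lambda\lambda\circ\chi$ kills $\theta$. As in Lemma 5.2, we can write
$$\theta=\sum_\lambda(\lambda\circ\chi-1)\,\theta_\lambda\qquad\text{with }\theta_\lambda\in R_E(P).$$

The character $\operatorname{Tr}_{E/\mathbb Q}\big(\sum_\lambda\theta_\lambda\times\lambda\big)$ lies in $R_{\mathbb Q}(P\times A)$. By the Ritter–Segal theorem, it is the character of some $Y\in B(P\times A)$. Then $Y_\chi-Y_1$ has character $\operatorname{Tr}_{E/\mathbb Q}\theta=(p-1)\theta$. Therefore
$$(p-1)x^C-(Y_\chi-Y_1)\in K(P)=B_\delta(P).$$
Since $p-1$ is a unit of $k$, we get $x^C\in\mathfrak t(C,P)$. By Theorem B, $x\in K^\infty(G)$. ∎
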